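\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{fact}[dfn]{Fact}
\newtheorem{claim}{Claim}[dfn]

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\init}{\trianglelefteq}
\newcommand{\diff}{{<}\omega^2\text{-}\mathbf{\Pi}^1_1}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Lp}{Lp}

\title{Iterated diagonal games and mice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gappo and M\"uller characterized the determinacy of a diagonalization of the games of fixed countable length by the existence of a mouse. We iterate their diagonalization along an arbitrary wellordering of countable ordinals that is locally definable from a real. At every level of the resulting hierarchy, $\diff$ determinacy is equivalent to the existence of an $\omega_1$-iterable active premouse with a matching pattern of Woodin cardinals. Their diagonal game is the level $\omega_1$.
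\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Many determinacy hypotheses are equivalent to the existence of mice. For analytic games this is due to Martin \cite{Mar70} and Harrington \cite{Har78}, and for projective games to Neeman \cite{Nee95} and Woodin \cite{MSW20}. Neeman \cite{Nee04} derived the determinacy of games of fixed countable length from mice. Trang and Woodin \cite{Tra13} proved the converse for additively indecomposable lengths; see also \cite{AM20}. The only equivalence we know of for games of variable countable length concerns the diagonal game $G_\Delta$, which stops at the first stage closed under the ordinals coded by the moves.

\begin{thm}[Gappo--M\"uller \cite{GM26}]\label{GM}
The following are equivalent over $\mathsf{ZFC}$:
\begin{enumerate}
\item Some $\omega_1$-iterable active premouse has a limit $\lambda$ of Woodin cardinals such that its Woodin cardinals below $\lambda$ have order type $\lambda$.
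\item $G_\Delta(A)$ is determined whenever $A$ is $\diff$ in the codes.
\item The generalized Solovay model $L(\R,\mu_{<\omega_1})$ has a sharp and satisfies that $\mathsf{AD}$ holds and every $\mu_\alpha$ is an ultrafilter.
\end{enumerate}
\end{thm}

Gappo and M\"uller suggest that further diagonalizations should yield further equivalences. We prove this for all iterations indexed by the following notations.

A \emph{notation system} with parameter $e\in\R$ is a wellordering $\preceq$ of a set of countable ordinals containing $0$ such that, for some formula $\varphi$,
\[
\nu\preceq\nu'\iff L_{\max(\nu,\nu')+\omega}[e]\models\varphi[\nu,\nu',e].
\]
We adjoin a largest element $\infty$, which does not count as a member of the field. Let $\eta=\langle\eta_\alpha\rangle$ be a \emph{normal} sequence of ordinals, that is, a strictly increasing continuous one. By recursion on $\prec$, put $\alpha\in I_\nu(\eta)$ if
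\begin{itemize}
\item $\alpha$ is a limit ordinal, and $\nu=\infty$ or $\nu<\eta_\alpha$, and
\item $\alpha=\sup(I_{\nu'}(\eta)\cap\alpha)$ for every $\nu'\prec\nu$ with $\nu'<\eta_\alpha$.
\end{itemize}
For a premouse $M$, let $\eta^M$ list the ordinal height of the set over which $M$ is built, followed by the Woodin cardinals of $M$ and their limits. We call $\eta^M_\alpha$ a \emph{$\prec$-limit of Woodin cardinals} if $\alpha\in I_\infty(\eta^M)$.

The game $G_\prec(A)$ is played in rounds. In round $\alpha$ the players alternate natural numbers and produce a real $x_\alpha$, with halves $x^{\mathrm I}_\alpha$ and $x^{\mathrm{II}}_\alpha$. Let $\eta$ be the normal sequence with $\eta_0=0$ and
\[
\eta_{\alpha+1}=\max(\eta_\alpha+1,\|x^{\mathrm I}_\alpha\|,\|x^{\mathrm{II}}_\alpha\|),
\]
where $\|x\|$ is the ordinal coded by $x$, or $0$ if there is none. The game stops at the least $\theta\in I_\infty(\eta)$, and Player I wins if $\langle x_\alpha\mid\alpha<\theta\rangle\in A$. A \emph{code} for the run is a real coding $\eta_\theta$ and $\langle x_\alpha,\eta_\alpha\mid\alpha<\theta\rangle$. We say that $A$ is $\Gamma$ \emph{in the codes} if some set in $\Gamma$ contains all codes of runs in $A$ and no codes of other runs.

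\begin{thm}\label{main}
Let $\prec$ be a notation system with parameter $e$. The following are equivalent over $\mathsf{ZFC}$:
\begin{enumerate}
\item There is an $\omega_1$-iterable active $e$-premouse with a $\prec$-limit of Woodin cardinals.
\item For every real $x\geq_T e$, there is such an $x$-premouse.
\item $G_\prec(A)$ is determined whenever $A$ is $\diff$ in the codes.
\end{enumerate}
\end{thm}

If $\prec$ orders $\omega$ in type $\xi$, then $G_\prec$ has $\omega^{1+\xi}$ rounds and (1) asks for $\omega^{1+\xi}$ Woodin cardinals. These are the levels studied by Trang and Woodin. If $\prec$ is the usual order of $\omega_1$, then (1) is clause (1) of Theorem \ref{GM}, and $G_\prec$ is the diagonal game up to inessential changes of format. The higher levels are new. The natural order of type $\omega_1+1$ corresponds to $\omega$ many fixed points of the enumeration of the Woodin cardinals and their limits. Type $\omega_1\cdot2$ corresponds to a fixed point of the enumeration of those fixed points. One can continue through $\omega_1^2$, $\omega_1^{\omega_1}$, $\varepsilon_{\omega_1+1}$ and beyond: by the Kunen--Martin theorem, the available order types are cofinal in $\boldsymbol\delta^1_2$.

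\begin{cor}\label{analytic}
The games $G_\prec(A)$ are determined for all notation systems $\prec$ and all $A$ that are $\mathbf\Pi^1_1$ in the codes if and only if clause (1) of Theorem \ref{main} holds for all notation systems.
\end{cor}

Our construction of the mouse differs from that of \cite{GM26} in using no Solovay model, Prikry forcing or self-justifying system. We stack suitable premice along a sequence of Turing degrees, as in \cite{SW16,Tra13,GM26}. Determinacy fixes the theory of the sharp of this stack, and we iterate a hull of the sharp by realizing its iterates into other stacks. Branches are found by Woodin's method of taking limits of approximately correct branches (see \cite{SS14}). A comparison argument, rather than condensation for a scale, shows that these limits are cofinal.

Two parts of \cite{GM26} are not generalized here: clause (3) of Theorem \ref{GM}, and the fact that $\mathbf\Pi^1_1$ determinacy already suffices at the level of $G_\Delta$ itself. Moreover, our whole hierarchy lies below an inaccessible limit of Woodin cardinals. We have not been able to prove the converses of Neeman's theorems on games ending at the first admissible \cite{Nee06} and on games of continuously coded length \cite{Nee04}; for the latter see \cite[Conjecture 1]{Mul23}.

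We follow \cite{Ste10} for inner model theory. Iterability refers to normal trees. As in \cite{GM26,AMS21}, Neeman's theorems are applied to premice in their usual form, with trees built from the extender sequence. We fix $\prec$ and $e$ from now on.

\section{Long game determinacy from a mouse}

We begin with the combinatorics of the sets $I_\nu$.

\begin{lem}\label{comb}
Let $\eta,\eta'$ be normal sequences.
\begin{enumerate}
\item Suppose $\eta'_\alpha\leq\eta_\alpha$ for all limit $\alpha$. If $\alpha\in I_\nu(\eta)$, and $\nu=\infty$ or $\nu<\eta'_\alpha$, then $\alpha\in I_\nu(\eta')$.
\item If $\eta'_\alpha=\eta_{\gamma+\alpha}$ for all $\alpha$, then for limit $\alpha$ we have $\alpha\in I_\nu(\eta')$ iff $\gamma+\alpha\in I_\nu(\eta)$.
\item Let $\nu=\infty$ or $\nu<\eta_{\beta_0}$. Suppose each $\beta_{k+1}$ is either $\beta_k+1$ or the least element of $I_{\nu_k}(\eta)$ above $\beta_k$, for some $\nu_k\prec\nu$ with $\nu_k<\eta_{\beta_k}$. Suppose also that every $\nu'\prec\nu$ below $\sup_k\eta_{\beta_k}$ occurs infinitely often as $\nu_k$. Then $\sup_k\beta_k$ is the least element of $I_\nu(\eta)$ above $\beta_0$.
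\item If $\kappa\leq\omega_1$ is regular and uncountable in a transitive model containing $e$ and $\eta\colon\kappa\to\kappa$, then $I_\infty(\eta)$ contains a club of $\kappa$.
\end{enumerate}
\end{lem}
\begin{proof}
Clauses (1), (2) and (4) follow by induction on $\prec$, with diagonal intersections in (4). In (3), the supremum is in $I_\nu(\eta)$ by definition, and any element of $I_\nu(\eta)$ above $\beta_k$ is above $\beta_{k+1}$.
\end{proof}

In particular, $G_\prec$ stops at a countable stage. Since $0$ is in the field of $\prec$, it does not stop at stage $\omega$.

\begin{thm}\label{det}
Clause (1) of Theorem \ref{main} implies clause (3).
\end{thm}

We use three known results.

\begin{fact}[Neeman {\cite[Theorem 2A.2]{Nee04}}, for one round]\label{neeman}
Let $R$ be a countable transitive model of $\mathsf{ZFC}$ with a Woodin cardinal $\delta$, and let $\dot A\in R$ be a $\Col(\omega,\delta)$-name for a set of reals. Call a strategy for I in a game of length $\omega$ \emph{good} if, for every play $w$ by it, there is an iteration tree of length $\omega$ on $R$ below $\delta$ with the following property: for each cofinal wellfounded branch $b$, there is an $R_b$-generic $h\subseteq\Col(\omega,i_b(\delta))$ with $w\in i_b(\dot A)[h]$. Define good strategies for II likewise, using the name for the complement. Then one of the players has a good strategy.
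\end{fact}

\begin{fact}[see \cite{Nee10}]\label{correct}
Let $M$ be iterable with infinitely many Woodin cardinals above $\zeta$, all countable in $V$. Then generic extensions of $M$ by forcing of size at most $\zeta$ are projectively correct.
\end{fact}

\begin{fact}[Martin; see \cite{Mar83} and {\cite[Section 2D]{Nee04}}]\label{martin}
Let $D\subseteq\R^2$ be ${<}\omega^2$-$\Pi^1_1$. There are formulas $\psi$ and $\psi_k$, for $k<\omega$, such that whenever $x^\sharp$ exists, the game with payoff $D_x$ is determined, $\psi$ decides the winner, and $\psi_k$ defines the $k$-th level of a winning strategy. Each formula is evaluated in $L[x]$ at $x$ and finitely many of $\aleph_1^V,\aleph_2^V,\dots$.
\end{fact}

Assume (1). We may take the premouse to be countable, with a $\prec$-limit $\lambda^*$ of Woodin cardinals below the critical point of its top extender. Let $M$ be the class model obtained by iterating that extender out of the universe. The iterations below are countable, so they fix every $\aleph_n^V$.

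A \emph{state} is a pair $(\M,\zeta)$, where $\M$ is a $\Col(\omega,\zeta)$-generic extension of an iterate of $M$, and $\zeta$ is a Woodin cardinal of that iterate which lies below the image of $\lambda^*$ and above the extenders used. We write $\eta^\M$ and $\lambda^*$ for the objects of the iterate. A \emph{target at $\delta$} is a $\Col(\omega,\delta)$-name in $\M$ for a set of positions whose value depends only on the generic extension, and not on the generic generating it. A target can thus be interpreted after any forcing equivalent to $\Col(\omega,\delta)$.

Let $p$ be a position between rounds, and let $\eta(p)$ be the last term of its normal sequence. A \emph{$*$-extension} of $p$ adds one round. For $\nu<\eta(p)$ in the field of $\prec$, or $\nu=\infty$, a \emph{$\nu$-extension} continues $p$ to the next stage in $I_\nu$. Given a state, let $\delta_*(\zeta)$ be the least Woodin cardinal above $\zeta$. Let $\lambda_\nu(\zeta)$ be the least $\eta^\M_\alpha>\zeta$ with $\alpha\in I_\nu(\eta^\M)$, and for $\nu\neq\infty$ let $\delta_\nu(\zeta)$ be the least Woodin cardinal above $\lambda_\nu(\zeta)$. Then
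\begin{equation}\label{room}
\delta_{\nu'}(\zeta')<\lambda_\nu(\zeta)\quad\text{if }\zeta'<\lambda_\nu(\zeta),\text{ and }\nu'=*\text{ or both }\nu'\prec\nu\text{ and }\nu'<\lambda_\nu(\zeta).
\end{equation}
In particular, for $\nu<\lambda^*$ there are infinitely many Woodin cardinals between $\delta_\nu(\zeta)$ and $\lambda^*$.

Let $p\in\mathrm{HC}^\M$, and let $Z$ be a target at $\delta=\delta_\nu(\zeta)$ consisting of $\nu$-extensions of $p$. A player \emph{can force $Z$} if he has a strategy in $V$ for playing a $\nu$-extension $q$ of $p$ which also produces an iteration $i$ of $\M$ between $\zeta$ and $\delta$, and a $\Col(\omega,i(\delta))$-generic extension of its last model in which $q\in i(Z)$.

\begin{lem}\label{force}
There is a formula $\Phi$ such that, for all $\M,\zeta,p,Z$ as above and all $\nu\neq\infty$, Player I can force $Z$ if $\M\models\Phi(\zeta,\nu,p,Z)$, and Player II can force the complement of $Z$ otherwise.
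\end{lem}

\begin{proof}[Proof of Lemma \ref{force} and Theorem \ref{det}]
We define $\Phi$ and verify the lemma by recursion on $\prec$, for all states at once. The case $\nu=\infty$ will give the theorem.

For $\nu=*$, let $R=V_\kappa^\M$, where $\kappa$ is the least inaccessible above $\delta$. Let $\Phi$ say that after collapsing $\kappa$, Player I has a good strategy for the next round, with respect to $R$ and $Z$. Goodness is a projective property. So Facts \ref{neeman} and \ref{correct} prove the lemma, with the iteration strategy of $M$ supplying the branch.

Now suppose that the lemma holds for $*$ and for all $\nu'\prec\nu$, and put $\lambda=\lambda_\nu(\zeta)$. Let $\mathbb Q$ be the finite support product of the posets $\Col(\omega,\xi)$ for $\zeta<\xi<\lambda$. For $H\subseteq\mathbb Q$ generic, $H\rest\zeta'$ denotes the coordinates $\xi\leq\zeta'$.

In $\M[H]$ we define a game $\G$ of length $\omega$ between players $\mathsf F$ and $\mathsf S$. It starts from $p_0=p$ and $\zeta_0=\zeta$. At level $k$, a fixed bookkeeping uses the enumerations given by $H\rest\zeta_k$ to select $\nu_k$. Either $\nu_k=*$, or $\nu_k\prec\nu$ and $\nu_k<\eta(p_k)$. Let $\zeta_{k+1}=\delta_{\nu_k}(\zeta_k)$, which is below $\lambda$ by \eqref{room}. Then:
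\begin{itemize}
\item $\mathsf F$ plays a target $X_k\in\M[H\rest\zeta_k]$ at $\zeta_{k+1}$ for which $\Phi(\zeta_k,\nu_k,p_k,X_k)$ holds there.
\item $\mathsf S$ plays an element $p_{k+1}$ of $X_k$, as interpreted in $\M[H\rest\zeta_{k+1}]$.
\end{itemize}
Since $\eta(p_k)<\zeta_{k+1}$, the bookkeeping can meet the hypothesis of Lemma \ref{comb}(3). So each play $w$ yields a $\nu$-extension $q(w)=\bigcup_kp_k$ of $p$. Both players always have a move. Indeed, by induction $\Phi$ holds of the full target, and a target satisfying $\Phi$ is nonempty in some, hence every, generic extension. After forcing with $G\subseteq\Col(\omega,\lambda)$, we may regard the moves of $\G$ as natural numbers.

\begin{claim}\label{play}
Let $\mathbb P\in\M$ be the product of $\mathbb Q$ with finitely many collapses of ordinals that are countable in $V$. Suppose $r\in\mathbb P$ forces that the names $\dot\sigma_k\in\M$, for $k<\omega$, are the successive levels of a strategy for $\mathsf F$ (respectively $\mathsf S$). Then Player I (respectively II) can play a $\nu$-extension $q$ of $p$ while producing
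\begin{itemize}
\item an iteration $i\colon\M\to\M_\infty$ between $\zeta$ and $\lambda$,
\item an $\M_\infty$-generic filter on $i(\mathbb P)$ containing $i(r)$, and
\item a play $w$ according to the strategy named by the $i(\dot\sigma_k)$, with $q(w)=q$.
\end{itemize}
\end{claim}
\begin{proof}
We suppress the iteration maps from the notation. At stage $k$ we have an iterate $\M_k$ of $\M$, a generic $H\rest\zeta_k$ over it, and a play $s$ of the first $k$ levels of $\G$ ending in the actual position $p_k$. We also have a condition $r_k$ on the remaining coordinates which forces that $s$ follows the strategy. Later iterations are above $\zeta_k$, so they fix $H\rest\zeta_k$ and $s$.

Suppose the strategy belongs to $\mathsf F$. Strengthen $r_k$ to decide its move $X_k$. By induction, I can force $X_k$. This gives $p_{k+1}$, the next iterate, and a generic extension in which $p_{k+1}\in X_k$. By homogeneity, that extension is generated by a generic on the coordinates in $(\zeta_k,\zeta_{k+1}]$ which agrees with $r_k$. We use it to define $H\rest\zeta_{k+1}$.

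Suppose the strategy belongs to $\mathsf S$. Define a target $Y$ by putting $p'\in Y$ if there are
\begin{itemize}
\item a generic $h$ on the coordinates in $(\zeta_k,\zeta_{k+1}]$ which agrees with $r_k$ and generates the current extension,
\item a strengthening $r'$ of $r_k$ on the remaining coordinates, and
\item a legal move $X$ for $\mathsf F$ after $s$,
\end{itemize}
such that, over the extension by $h$, $r'$ forces that the strategy answers $X$ with $p'$. If $\Phi$ held of the complement $X$ of $Y$, then $X$ would be legal, and some $h,r'$ would decide an answer $p'\in X\cap Y$. Hence $\Phi$ fails of $X$, and by induction II can force $Y$. After he has done so, witnesses to $p_{k+1}\in Y$ give $H\rest\zeta_{k+1}$, $r_{k+1}$ and $X_k$. (This reversal of a strategy is the device from Martin's proof of Borel determinacy \cite{Mar75}.)

Let $\M_\infty$ be the direct limit. Each of its dense subsets of $i(\mathbb P)$ comes from some $\M_k$, and each $\M_k$ has only countably many. By strengthening the $r_k$ between stages we meet all of them, and so obtain the required generic.
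\end{proof}

Suppose first that $\nu\neq\infty$. Let $\kappa$ be the least inaccessible above $\delta=\delta_\nu(\zeta)$, and let
\[
\mathbb P=\mathbb Q\times\Col(\omega,\lambda)\times\Col(\omega,\kappa).
\]
Consider good strategies in $\G$ with respect to $R=V_\kappa^{\M[H\times G]}$ and the name for $\{w\mid q(w)\in Z\}$. By Facts \ref{neeman} and \ref{correct}, it is forced that one of the players has one. Let $\Phi$ say that some condition forces that $\mathsf F$ does. According to whether $\Phi$ holds, apply Claim \ref{play} to a name for a good strategy for $\mathsf F$ or for $\mathsf S$.

By elementarity and Fact \ref{correct}, the resulting strategy over $\M_\infty$ is good in $V$. Goodness provides a further tree between $i(\lambda)$ and $i(\delta)$. The branch chosen by the iteration strategy puts $q$ into the image of $Z$, or of its complement. The collapse of $\kappa$ is discarded, and the rest of $\mathbb P$ is absorbed by the collapse of $\delta$. This proves the lemma.

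Finally, let $\nu=\infty$ and let $A$ be $\diff$ in the codes. A genericity iteration at the least Woodin cardinal gives a state containing the real parameter of $A$. Take $p=\emptyset$ and $\mathbb P=\mathbb Q\times\Col(\omega,\lambda)$. There is a real $x\in\M[H\times G]$ coding $\G$ and the parameter, such that a code for $q(w)$ is arithmetical in $x$ and $w$. Thus $\{w\mid q(w)\in A\}=D_x$ for some ${<}\omega^2$-$\Pi^1_1$ set $D$.

Fact \ref{martin} gives a condition deciding the winner, and names $\dot\sigma_k\in\M$ for the levels of his strategy. The iteration maps fix the $\aleph_n^V$, so the names $i(\dot\sigma_k)$ have the same definitions over $\M_\infty$. They therefore name a strategy that is winning in $V$. By Claim \ref{play}, the corresponding player wins $G_\prec(A)$.
\end{proof}

\section{Models of determinacy from long game determinacy}

For the rest of the paper, up to the final two proofs, assume clause (3) of Theorem \ref{main}. In particular every real has a sharp \cite{Har78}. Let $\Lambda$ consist of the sets
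\[
\{w\in\R\mid\text{I has a winning strategy in }G_\prec(A_w)\},
\]
where the relation ``$q\in A_w$'' is $\diff$ in $w$ and a code for $q$.

We will describe games informally, in steps consisting of finitely many rounds. A player plays an element of $\mathrm{HC}$ by giving a real code for it and a code for its rank. The wellfoundedness of such moves is then $\mathbf\Delta^1_1$ in the codes. A $\mathbf\Delta^1_1$ rule, whose first violator loses, does not take a payoff out of $\diff$.

Suppose such a game produces a normal sequence $\eta'$ whose successor terms are at most the ranks of moves already made, and stops at the least element of $I_\infty(\eta')$. By Lemma \ref{comb}(1), it is over by the time $G_\prec$ is. It can therefore be played as a game $G_\prec(A)$, with later moves ignored. By Lemma \ref{comb}(1) and (2), the same holds if at some earlier step the players switch to a fresh run of $G_\prec$. Such a switch is always possible after at most $\omega$ many rounds.

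It follows that $\Lambda$ contains every set projective in finitely many of its members. It also follows that games of length $\omega^2$ with payoff in $\Lambda$ are determined. For $B\in\Lambda$ write $W_B=L(B,\R)$. The next argument goes back to \cite{Fri71,MS08}.

\begin{lem}\label{ad}
$W_B\models\mathsf{AD}$ for every $B\in\Lambda$.
\end{lem}
\begin{proof}
Otherwise, let $\gamma$ be least such that an undetermined set is definable over $L_\gamma(B,\R)$. By minimizing ordinal parameters, we find such a set $Z$ defined from $B$ and a real $x$. For countable $\sigma\subseteq\R$ containing $x$, let $Z^\sigma$ be given by the same definition over the least level of $L(B\cap\sigma,\sigma)$ that defines a set undetermined in the sense of $\sigma$. Put $Z^\sigma=\emptyset$ if this is undefined. The relation $y\in Z^\sigma$ is projective in $B$.

Let the players produce $y$ in one round and then alternate reals for $\omega$ rounds. Let $\sigma$ be the set of these reals. Player I wins if $y\in Z^\sigma$. One of the players has a winning strategy $\tau$. Given a first round $y$ consistent with $\tau$, take a countable $X\prec V_\chi$, for large $\chi$, containing $\tau,y,x,B$. Let the opponent enumerate $X\cap\R$. Then $\sigma=X\cap\R$ and $Z^\sigma=Z\cap\sigma$. So the first round of $\tau$ wins the game with payoff $Z$, a contradiction.
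\end{proof}

A \emph{base} is a countable transitive self-wellordered set containing $e$. Premice over bases, and increasing unions of them, are treated as bases in the usual way. We write $o(a)$ for the ordinal height of $a$. A premouse $N$ over a base is \emph{small} if there is no extender $E$ on its sequence, including the top, such that $N|\crit(E)$ has a $\prec$-limit of Woodin cardinals. Smallness passes to initial segments and to iterates.

If an extender overlaps a Woodin cardinal, then its critical point is a limit of Woodin cardinals. By Lemma \ref{comb}(4), a small premouse has no such critical point, so it is tame. Clause (1) of Theorem \ref{main} says exactly that some $\omega_1$-iterable $e$-premouse is not small.

By the standard theory of backgrounded constructions \cite{MiS94,Ste93,FNS10}, an $\omega_1$-iterable premouse over any base that is not small yields such an $e$-premouse. Indeed, the construction over $e$ inside a minimal one either reaches a level that is not small or preserves the Woodin cardinals, and then its sharp is as required. So we may assume toward a contradiction:
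\begin{equation}\tag{S}\label{small}
\text{every $\omega_1$-iterable premouse over a base is small.}
\end{equation}

\begin{fact}[Woodin]\label{mc}
Suppose $L(B,\R)\models\mathsf{AD}$ and every $\omega_1$-iterable $e$-premouse is tame. Then $L(B,\R)$ satisfies $\mathsf{AD}^+$, $\Theta=\theta_0$ and mouse capturing: for countable transitive $a$, each subset of $a$ that is ordinal definable from parameters in $a\cup\{a\}$ belongs to an $\omega_1$-iterable $a$-premouse.
\end{fact}

This combines three theorems. A failure of $\mathsf{AD}^+$ gives an inner model of $\mathsf{AD}^++\mathsf{AD}_\R$ \cite[Section 9.1]{Woo10}. The theory $\mathsf{AD}^++\theta_0<\Theta$ gives nontame mice, by an argument that relativizes to any real (see \cite{Ste08a,Sar14}). Mouse capturing holds below that theory \cite{Ste08a,Sar15}. By \eqref{small}, Fact \ref{mc} applies to every $W_B$.

\section{A mouse from long game determinacy}

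\subsection{Weak iterability}

A \emph{candidate} over a base $a$ is a countable sound $a$-premouse that projects to $a$ and has no extender whose critical point is a limit of Woodin cardinals. In any initial segment of an iterate of a candidate, Woodin cardinals and their limits are strong cutpoints. For a premouse $R$, let $Q(R,\delta)$ be its longest initial segment in which $\delta$ is Woodin, or $R|\delta$ if there is none of height above $\delta$.

The following game is a version of the weak iteration game (see \cite{Ste93,Ste10}).

\begin{dfn}
Let $N$ be a candidate over $a$. The game $\W(N)$ starts with $N_0=N$ and $\eta_0=o(a)$. Step $\alpha$ is played as follows.
\begin{enumerate}
\item I plays a countable putative normal tree $\T$ on $N_\alpha$ above $\eta_\alpha$. No model $M^\T_\xi||\lh(E^\T_\xi)$ may have a Woodin cardinal above $\eta_\alpha$.
\item II either accepts the last model of $\T$, or truncates $\T$ at a limit $\xi\leq\lh(\T)$ and plays a cofinal branch of $\T\rest\xi$ not chosen by $\T$. The resulting model $N'$ must be wellfounded.
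\item I plays $\eta_{\alpha+1}$, bounding the lengths of the extenders in the remaining tree. It must be the least Woodin cardinal above $\eta_\alpha$ of $N_{\alpha+1}:=Q(N',\eta_{\alpha+1})$.
\end{enumerate}
At limits we take suprema and direct limits. Player II loses if there are infinitely many drops or if the limit is illfounded. The game stops at the least $\theta\in I_\infty(\eta)$. Then II wins if $N_\theta$ has no extenders above $\eta_\theta$ or is $(N_\theta|\eta_\theta)^\sharp$.
\end{dfn}

Each $N_\alpha$ is a candidate over $N_\alpha|\eta_\alpha$, and $\eta_{\alpha+1}$ stays Woodin in all later $N_\beta$. If $N$ is small, the last condition on $N_\theta$ is automatic. Hence
\[
C=\{(a,N)\mid N\text{ is a small candidate over }a\text{ and II wins }\W(N)\}
\]
is coded by a set in $\Lambda$. If $N$ is an $\omega_1$-iterable candidate, then $(a,N)\in C$. Player II simply corrects the first branch that disagrees with the iteration strategy, and the steps concatenate to one normal tree by that strategy.

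\begin{lem}\label{comparison}
Let $N$ and $Q$ be candidates over $a$. Suppose II wins $\W(N)$, and $Q$ has an $\omega_1$-iteration strategy $\Sigma$ in some $W_B$. Then $Q\init N$ or $N\init Q$.
\end{lem}
\begin{proof}
Suppose not. We play as I against a winning strategy, while iterating $Q=Q_0$ normally by $\Sigma$. We maintain that $Q_\alpha$ and $N_\alpha$ are candidates over $Q_\alpha|\eta_\alpha=N_\alpha|\eta_\alpha$, and that neither is an initial segment of the other.

At step $\alpha$, coiterate them by least disagreement. At limits, use $\Sigma$ on the $Q$-side. On the $N$-side, use the cofinal wellfounded branch with the same Q-structure; there is at most one, by \cite[Theorem 6.12]{Ste10}. Stop if there is no such branch, if an illfounded model appears, if the models are lined up, or if the common part below the least disagreement has a Woodin cardinal above $\eta_\alpha$. The process takes place in $W_B$, where $\omega_1$ is measurable. So the usual termination argument shows that it stops at a countable stage. We play the tree $\T$ on the $N$-side.

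Suppose II plays a branch at $\xi$. Its Q-structure differs from the one on the $Q$-side. Neither can be a proper initial segment of the other, since each defines a failure of the Woodinness of $\delta(\T\rest\xi)$. We play $\eta_{\alpha+1}=\delta(\T\rest\xi)$ and continue with these two Q-structures.

Suppose II accepts. The last models are not lined up: since $Q_\alpha$ and $N_\alpha$ are sound and project to $\eta_\alpha$, the usual fine structural argument would otherwise show that they were lined up already. So the common part has a least Woodin cardinal $\delta>\eta_\alpha$. By the stopping rule, $\delta$ bounds all extenders used. We play $\eta_{\alpha+1}=\delta$ and continue with the two Q-structures for $\delta$. Both include the least disagreement.

At a limit $\beta$, choose $\alpha<\beta$ beyond all drops on both sides. Over $Q_\alpha|\eta_\alpha$, the cores of $Q_\beta$ and $N_\beta$ are $Q_\alpha$ and $N_\alpha$, so $Q_\beta\neq N_\beta$. Each defines a subset of $\eta_\alpha$ outside their common part, so neither is a proper initial segment of the other.

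At the end of the game, let $c$ be the common part. By Lemma \ref{comb}(1) and the smallness of $Q$, the model $Q_\theta$ is a level of $L[c]$. So $N_\theta$ is not a level of $L[c]$, and therefore $N_\theta=c^\sharp$. But $Q_\theta$ defines a bounded subset of $\eta_\theta$ that is not in $c$, while $\eta_\theta$ is a cardinal of the premouse $c^\sharp$. This is a contradiction.
\end{proof}

Fix a real $x_0$ from which $C$ is ordinal definable in $W_C$. From now on all bases contain $x_0$. Let $\Lp^{W_B}(a)$ be the stack of candidates over $a$ with $\omega_1$-iteration strategies in $W_B$.

\begin{lem}\label{lp}
Suppose $B\in\Lambda$ and $C\in W_B$. A candidate $N$ over $a$ is an initial segment of $\Lp^{W_B}(a)$ if and only if it is the unique premouse of its height with $(a,N)\in C$.
\end{lem}
\begin{proof}
The forward direction follows from Lemma \ref{comparison}. Conversely, such an $N$ is ordinal definable from $a$ and $x_0$ in $W_C$. Take a subset of $a$ definable over $N$ but not in $N$. By mouse capturing, it belongs to a candidate $Q\init\Lp^{W_C}(a)$. Then $Q\not\init N$, so $N\lhd Q$ by Lemma \ref{comparison}.
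\end{proof}

Thus all these models compute the same operator $\Lp$, and its graph is in $\Lambda$.

\subsection{Suitability and $J$-iterability}

A countable $a$-premouse $P$ is \emph{suitable} if
\begin{itemize}
\item it has a unique Woodin cardinal $\delta^P$, and its height is $((\delta^P)^{+\omega})^P$,
\item $P|(\eta^+)^P=\Lp(P|\eta)$ whenever $\eta$ is $o(a)$ or a strong cutpoint cardinal of $P$, and
\item no $\eta<\delta^P$ is Woodin in $\Lp(P|\eta)$.
\end{itemize}
Write $P^-=P|\delta^P$. A normal tree $\U$ on $P$ based on $P^-$ is \emph{guided} if at each limit $\xi<\lh(\U)$ its branch has a Q-structure which is an initial segment of $\Lp(M(\U\rest\xi))$. A guided tree of limit length is \emph{maximal} if $\delta(\U)$ is Woodin in $\Lp(M(\U))$, and \emph{short} otherwise.

Let $J$ assign to each base $c$ a subset of $c$. An embedding $i\colon P\to P'$ \emph{respects $J$} if $J(P^-)\in P$ and $i(J(P^-))=J(P'^-)$. The \emph{$J$-iterable} suitable $a$-premice form the largest class $\mathcal S$ such that, for $P\in\mathcal S$ and every countable guided putative tree $\U$ on $P$:
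\begin{itemize}
\item If $\U$ has a last model $P'$, it is wellfounded. If there is no drop, then $P'\in\mathcal S$ and the iteration map respects $J$.
\item If $\U$ is short, it has a cofinal wellfounded branch that keeps it guided.
\item If $\U$ is maximal, it has a cofinal nondropping branch $b$ such that $P'=M_b^\U\in\mathcal S$, $P'^-=M(\U)$, and $i_b$ respects $J$.
\end{itemize}
In the nondropping cases, $P'$ is a \emph{pseudo-iterate} of $P$. It does not depend on $b$. We say \emph{iterable} when $J$ is constantly empty. If $P$ is iterable, then each $P|\xi$ with $\xi<\delta^P$ is $\omega_1$-iterable, since trees based on it are never maximal.

\begin{fact}[Woodin; see \cite{Ste08b,SW16} and {\cite[Section 2]{Tra14}}]\label{suitable}
Assume $\mathsf{AD}^+$, $V=L(\wp(\R))$, $\Theta=\theta_0$ and mouse capturing. If $J$ is ordinal definable from a real $x$, then there is a $J$-iterable suitable premouse over every base containing $x$. Countably many iterable suitable premice over the same base have a common pseudo-iterate, given by their simultaneous comparison.
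\end{fact}

This is the theorem on the existence of $A$-iterable suitable premice, applied to the set $A$ of reals coding $J$.

For a Turing degree $d$, let $P(a,d)$ be the result of comparing all iterable suitable $a$-premice with codes recursive in $d$. It is defined on a cone of $d$. Its graph is projective in $\Lp$, and hence is in $\Lambda$.

\subsection{Towers}

A \emph{tower} over $a$ is a sequence $t=\langle d_\beta\mid\beta<\theta\rangle$ of degrees for which the bases
\[
a_0=a,\qquad a_{\beta+1}=P(a_\beta,d_\beta)^-,\qquad a_\beta=\bigcup_{\gamma<\beta}a_\gamma\quad(\beta\text{ limit})
\]
are defined for $\beta\leq\theta$, and no $\beta<\theta$ is in $I_\infty(\langle o(a_\gamma)\rangle)$. The tower is \emph{complete} if $\theta$ is in that set. By Lemma \ref{comb}(2), a tail of a complete tower is complete over the corresponding $a_\beta$. Given a function $F$ from towers to degrees, $t$ is \emph{$F$-fast} if $d_\beta\geq F(t\rest\beta)$ for all $\beta<\theta$.

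For complete $t$, let $T_n(t)$ be the theory in $L[\langle a_\beta\rangle]$ of $\langle a_\beta\rangle$ and $\aleph_1,\dots,\aleph_n$, with parameters from $a\cup\{a\}$. We code it as a subset of $a$.

\begin{lem}\label{theory}
For every base $a$ there are a function $F_a$ and sets $J_n(a)$ such that $T_n(t)=J_n(a)$ for all $n$ and all complete $F_a$-fast towers $t$ over $a$. Each operator $J_n$ is coded by a set in $\Lambda$.
\end{lem}
\begin{proof}
Fix a statement $\varphi$ in the language of $T_n$. For a countable sequence $c$ of bases, Martin \cite{Mar83} defines a game $M(c,\varphi)$ of length $\omega$, in which the players code $\omega\cdot(n+1)$ ordinals whose block suprema stand in for indiscernibles. Its payoff depends only on $c$, $\varphi$ and the play, and is $\omega\cdot(n+2)$-$\Pi^1_1$ in a code for $c$. If I has a winning strategy, then $\varphi$ holds of the true indiscernibles in $L[c]$. If II has one, then $\varphi$ fails.

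Consider the following long game. Step $\beta$ has three parts.
\begin{enumerate}
\item I presents the current base $a_\beta$ and says whether $\beta$ is a \emph{slot}. If it is, the players add their next two digits to a real $z$.
\item The players produce a real in one round. Let $d_\beta$ be its degree.
\item I plays a base $a_{\beta+1}$ above $a_\beta$, claiming that it is $P(a_\beta,d_\beta)^-$. II may challenge. In that case the whole game is decided by the game witnessing that the graph of $P(\cdot,\cdot)^-$ is in $\Lambda$.
\end{enumerate}
Without a challenge, the game stops when $\langle o(a_\beta)\rangle$ reaches $I_\infty$. Player I loses if infinitely many slots occur below an earlier stage, or if only finitely many occur in all. Otherwise the winner is the winner of the play $z$ of $M(\langle a_\beta\rangle,\varphi)$. By Lemma \ref{comb}(3), Player I can place slots correctly as the game unfolds, using fixed enumerations of countable ordinals.

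Let $\tau$ be a winning strategy for either player. Given a tower $t$, let the opponent behave as follows. In (2) he plays a fixed real of degree $d_\beta$. If he is I, he makes true claims and places slots as just described. If he is II, he never challenges. His digits of $z$ are arbitrary. Since $\tau$ is winning, its claims are true if it belongs to I, and it never challenges if it belongs to II.

We define $F$ by recursion so that, for $F$-fast $t$, all these positions produce the tower $t$. At an incomplete stage $\beta$, each position has only finitely many slots and is determined by $t\rest\beta$ and the opponent's digits. So there are countably many positions. Let $F(t\rest\beta)$ lie in the cone on which $P(a_\beta,\cdot)$ is defined, and compute the restriction of $\tau$ to the round in (2) at each of these positions. If $d_\beta\geq F(t\rest\beta)$, that round then produces a real of degree exactly $d_\beta$.

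For a complete $F$-fast $t$, the digits played by $\tau$ thus form a winning strategy in $M(\langle a_\beta\rangle,\varphi)$. So $\varphi$ holds for all such $t$ if $\tau$ belongs to I, and fails for all such $t$ if $\tau$ belongs to II. Let $F_a$ dominate the countably many functions obtained by varying $n$ and $\varphi$. For fixed $n$ the payoffs have bounded difference rank, so $J_n\in\Lambda$.
\end{proof}

Each $J_n$ is ordinal definable from a real in some $W_B$ containing $C$. Let $x$ code these countably many reals, and let all bases contain $x$ from now on. By Fact \ref{mc}, Lemma \ref{lp} and Fact \ref{suitable}, for all $c$ and $n$ we have $J_n(c)\in\Lp(c)$, and there is a $J_n$-iterable suitable premouse over $c$.

Fix a base $a$. A tower over $a$ is \emph{fast} if each of its tails $t\rest[\gamma,\theta)$ is $F_{a_\gamma}$-fast, and each $d_\beta$ computes, for every $n$, a code for a $J_n$-iterable suitable $a_\beta$-premouse. These are countably many cone conditions on each $d_\beta$. So by Lemma \ref{comb}(4), every fast tower extends to a complete one. In a fast tower, $P(a_\beta,d_\beta)$ is $J_n$-iterable for all $n$.

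\begin{lem}\label{stack}
Let $t$ be a complete fast tower of length $\theta$, and let $S=a_\theta$. Then $S^\sharp$ is an $a$-premouse with $\eta^{S^\sharp}=\langle o(a_\beta)\mid\beta\leq\theta\rangle$, and $\wp(a_\beta)\cap L[S]\subseteq\Lp(a_\beta)$ for $\beta<\theta$. It is not small, but its proper initial segments are.
\end{lem}
\begin{proof}
Suppose some subset of $a_\beta$ in $L[\langle a_\gamma\mid\gamma\geq\beta\rangle]$ is not in $\Lp(a_\beta)$. The least one is definable there, since $\Lp(a_\beta)$ is definable from $a_{\beta+1}$. It can therefore be read off from $J_1(a_\beta)\in\Lp(a_\beta)$, a contradiction.

So no level of the stack, or of $L[S]$, projects below an earlier $o(a_\beta)$, and each $o(a_{\beta+1})$ stays Woodin. There are no other Woodin cardinals, by suitability. Completeness of $t$ makes $o(S)$ the least $\prec$-limit of Woodin cardinals. The proper initial segments of $a_{\beta+1}$ are small over $a_\beta$ by \eqref{small}, and hence small over $a$ by Lemma \ref{comb}(2).
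\end{proof}

We call $S$ the \emph{stack} of $t$. It is uniformly interdefinable with each tail of $\langle a_\gamma\rangle$. After a fixed translation of formulas, we therefore have:
\begin{equation}\label{coherence}
J_n(a_\beta)\text{ is the theory of $n$ indiscernibles in $L[S]$ over }a_\beta\cup\{a_\beta\}.
\end{equation}

\subsection{Main arguments}

We identify a sharp with its theory of indiscernibles. Thus the $\Sigma_1$-elementary maps between sharps are the maps that preserve this theory.

\begin{dfn}
Let $N$ be an $a$-premouse, and let $\eta$ be a term of $\eta^N$. Suppose $N$ is generated by $N|\eta\cup\{N|\eta\}$ and its indiscernibles. A \emph{realization} of $(N,\eta)$ is a triple $(t,\beta,\pi)$, where $t$ is a complete fast tower over $a$ with stack $S$, and $\pi\colon N\to S^\sharp$ is $\Sigma_1$-elementary, fixes $a$ pointwise, and satisfies $\pi(N|\eta)=a_\beta$.
\end{dfn}

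Such an $N$ is a true sharp and a candidate over $N|\eta$. The same $t$ and $\pi$ realize $(N,\eta')$ for every later term $\eta'$ of $\eta^N$. We say that $(t',\beta',\pi')$ \emph{extends} $(t,\beta,\pi)$ if $\beta\leq\beta'$, $t'\rest\beta=t\rest\beta$, and $\pi'$ agrees with $\pi$ on $N|\eta\cup\{N|\eta\}$.

\begin{lem}\label{limit}
Let $\langle(N_\alpha,\eta_\alpha)\mid\alpha<\gamma\rangle$ be a nondropping iteration of countable limit length, in which the $\eta_\alpha$ increase and the part after $N_\alpha$ is above $\eta_\alpha$. Suppose these pairs have realizations $(t_\alpha,\beta_\alpha,\pi_\alpha)$, each extending the earlier ones. Then the direct limit $N_\gamma$, with $\eta_\gamma=\sup_\alpha\eta_\alpha$, has a realization extending all of them.
\end{lem}
\begin{proof}
Extend $\bigcup_\alpha t_\alpha\rest\beta_\alpha$, if necessary, to a complete fast tower $t$ with stack $S$. The limit $N_\gamma$ is generated by the sets $N_\alpha|\eta_\alpha$ and the indiscernibles. By \eqref{coherence} for $t_\alpha$ and for $t$, the union of the maps $\pi_\alpha\rest(N_\alpha|\eta_\alpha)$ preserves the theory of indiscernibles. So it extends to $\pi\colon N_\gamma\to S^\sharp$. The ordinal $\pi(\eta_\gamma)$ is a limit of Woodin cardinals, hence is $o(a_\beta)$ for some $\beta\geq\sup_\alpha\beta_\alpha$. Then $(t,\beta,\pi)$ is as required.
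\end{proof}

For the next lemma, let $(t,\beta,\pi)$ realize $(N,\eta)$ with $\beta<\lh(t)$. Let $\delta$ be the least Woodin cardinal of $N$ above $\eta$, and let $P=P(a_\beta,d_\beta)$. Then $\pi(N|\delta)=P^-$. So $\pi$ copies any normal tree on $N$ in the window $(\eta,\delta)$ to a tree on $P$. We write $\delta'$ for the image of $\delta$ in a nondropping iterate $N'$.

\begin{lem}\label{window}
Let $\T$ be a countable putative normal tree on $N$ in the window $(\eta,\delta)$, whose copy $\U$ is guided.
\begin{enumerate}
\item If $\T$ has a last model $N'$ and there is no drop, then $(N',\delta')$ has a realization extending $(t,\beta,\pi)$.
\item If $\U$ is maximal, there are a limit $\xi\leq\lh(\T)$ and a nondropping cofinal branch $b$ of $\T\rest\xi$ such that, for $N'=M^\T_b$, we have $\delta'=\delta(\T\rest\xi)$, and $(N',\delta')$ has a realization extending $(t,\beta,\pi)$. If $\xi<\lh(\T)$, then $b\neq[0,\xi)_\T$.
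\item Suppose $\T$ has a last model $N'$, and either there is a drop and $R\init N'$, or $R\lhd N'|\delta'$. Suppose $\varepsilon>\eta$ is a strong cutpoint of $R$ bounding the extenders of $\T$, and $R$ is a candidate over $R|\varepsilon$. Then $R\init\Lp(R|\varepsilon)$.
\end{enumerate}
\end{lem}
\begin{proof}
For a pseudo-iterate $P'$ of $P$, let $\gamma_n(P')$ be the strict supremum of the ordinals below $\delta^{P'}$ that, according to $J_n(P'^-)$, are definable from $n$ indiscernibles and parameters in $a_\beta\cup\{a_\beta\}$. Since $J_n(P'^-)\in P'$ and $\delta^{P'}$ is regular there, $\gamma_n(P')<\delta^{P'}$. A map respecting $J_m$ moves $\gamma_n$ correctly for all $n\leq m$. Put $\gamma(P')=\sup_n\gamma_n(P')$.

Because $N$ is generated by $N|\eta\cup\{N|\eta\}$ and indiscernibles, $\pi[\delta]\subseteq\gamma(P)$. Let $\pi_\alpha$ be the copy map at a nondropping node $\alpha$. Iteration maps are continuous at $\delta$, so
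\begin{equation}\label{bounded}
\pi_\alpha[i^\T_{0,\alpha}(\delta)]\subseteq\gamma(M^\U_\alpha).
\end{equation}
Moreover, $\pi_\alpha$ carries the theory of $n$ indiscernibles over $M^\T_\alpha|i^\T_{0,\alpha}(\delta)$ into $i^\U_{0,\alpha}(J_n(P^-))$.

We also use the following form of the zipper lemma. Let $b\neq c$ be cofinal nondropping branches of a normal tree $\mathcal V$, with last common node $\alpha$. Every ordinal from $\min(\crit(i_{\alpha,b}),\crit(i_{\alpha,c}))$ up to $\delta(\mathcal V)$ is at least the critical point, and below the sup of the generators, of some extender used on $b$ or $c$. Such an ordinal is omitted by the range of that branch. Hence:
\begin{equation}\label{zipper}
\gamma\in\operatorname{ran}(i_b)\cap\operatorname{ran}(i_c)\cap\delta(\mathcal V)\ \Longrightarrow\ \crit(i_{\alpha,b}),\crit(i_{\alpha,c})>\gamma.
\end{equation}

\begin{claim}\label{reenter}
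Let $N'$ be a nondropping, possibly illfounded, iterate of $N$ in the window, and let $P'$ be a pseudo-iterate of $P$. Suppose $\rho\colon N'|\delta'\to P'|\gamma(P')$ agrees with $\pi$ on $N|\eta\cup\{N|\eta\}$ and carries the theory of $n$ indiscernibles into $J_n(P'^-)$ for all $n$. Then $(N',\delta')$ has a realization extending $(t,\beta,\pi)$.
\end{claim}
\begin{proof}
Choose $d\geq d_\beta$ computing a code for $P'$. Extend $(t\rest\beta)^\frown d$ to a complete fast tower $t'$ with stack $S'$. Then $P''=P(a_\beta,d)$ is a pseudo-iterate of $P'$ by some tree $\mathcal V$.

If $\mathcal V$ has a last model, let $k$ be its iteration map. Otherwise choose cofinal branches $c_m$ respecting $J_m$. For $m,m'\geq n$, the maps $i_{c_m}$ and $i_{c_{m'}}$ agree on $P'|\gamma_n(P')$, by \eqref{zipper} applied to $\gamma_n(P'')$. Let $k$ be their eventual value on $P'|\gamma(P')$.

In both cases $k\circ\rho$ carries the theory of $n$ indiscernibles into $J_n(P''^-)$. The model $N'$ is generated by $N'|\delta'$ and its indiscernibles. So by \eqref{coherence}, $k\circ\rho$ extends to $\pi'\colon N'\to(S')^\sharp$, and $(t',\beta+1,\pi')$ is the desired realization.
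\end{proof}

For (1), apply the claim to the last copy map.

For (2), let $P'$ be the pseudo-iterate given by $\U$, and write $\gamma'_n=\gamma_n(P')$. Choose cofinal branches $b_m$ of $\U$ respecting $J_m$. For $m\geq n$, let $\alpha_n$ be the least $\alpha\in b_m$ with $\crit(i^\U_{\alpha,b_m})>\gamma'_n$. By \eqref{zipper}, this does not depend on $m$. Thus the $\alpha_n$ lie on one branch, and $i^\U_{0,\alpha_n}(\gamma_n(P))=\gamma'_n$.

The $\alpha_n$ are not eventually constant. Suppose they had eventual value $\alpha$. By \eqref{bounded}, $\lh(E^\U_\alpha)<\gamma'_n$ for large $n$. But the extender applied to $M^\U_\alpha$ along $b_n$ has critical point above $\gamma'_n$ and below $\lh(E^\U_\alpha)$, which is impossible.

Let $\xi=\sup_n\alpha_n$, and let $b$ be the branch generated by the $\alpha_n$. If $\varepsilon<\delta$ and $\pi(\varepsilon)<\gamma_n(P)$, then $i^\T_{0,\alpha_n}(\varepsilon)<\crit(i^\T_{\alpha_n,b})$. By continuity, $i^\T_b(\delta)=\delta(\T\rest\xi)$. So if $\xi<\lh(\T)$, then $b\neq[0,\xi)_\T$, since otherwise $E^\T_\xi$ would lie outside the window.

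For $p\in N'|\delta'$, let $\rho(p)=\pi_{\alpha_n}(p)$ for large $n$. This value is eventually constant. It lies in $P'|\gamma'_n$ for large $n$, and is then fixed by $i^\U_{\alpha_n,b_m}$ for all $m\geq n$. For a statement $\varphi$ about $l$ indiscernibles, large $n$, and $m\geq n,l$, we get
\[
N'\models\varphi(p)\iff(\varphi,\rho(p))\in i^\U_{0,\alpha_n}(J_l(P^-))\iff(\varphi,\rho(p))\in J_l(P'^-).
\]
Now Claim \ref{reenter} applies.

For (3), any normal tree on $R$ above $\varepsilon$ continues $\T$ normally, and all its new nodes drop. The copy of such a continuation is never maximal, because a maximal tree has a nondropping cofinal branch. Pulling back the guided branches gives an $\omega_1$-iteration strategy for $R$ above $\varepsilon$. It is definable from $\Lp$ and a real, so it is in $W_C$.
\end{proof}

Note that in this situation the models of $\T$ are wellfounded. The nondropping ones are realized by (1), and the dropping ones embed into models of $\U$.

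\begin{lem}\label{full}
If $(N,\eta)$ has a realization $(t,\beta,\pi)$ with $\beta<\lh(t)$, then $\Lp(N|\eta)\init N$.
\end{lem}
\begin{proof}
Regard $N$ as a candidate over $N|\eta$. It is not small, whereas the levels of $\Lp(N|\eta)$ are. By Lemma \ref{comparison}, it suffices to show that II wins $\W(N)$.

Player II maintains realizations of the pairs $(N_\alpha,\eta_\alpha)$, each extending the earlier ones. The rules confine I's tree $\T$ to the next window. Let $\xi\leq\lh(\T)$ be the first limit at which the copy of $\T\rest\xi$ is maximal, or is short while $\T$ fails to choose the guided branch. If there is no such $\xi$, then II accepts. In the short case he plays the guided branch. In the maximal case he plays the branch from Lemma \ref{window}(2) for $\T\rest\xi$. If $\T$ itself chooses that branch, then the rules force $\T$ to end there, and II accepts.

If there is no drop and I plays $\eta_{\alpha+1}=\delta'$, then Lemma \ref{window}(1) or (2) gives the next realization. Otherwise Lemma \ref{window}(3) shows that $N_{\alpha+1}$ is $\omega_1$-iterable above $\eta_{\alpha+1}$, and II wins by following its strategy from then on. At limits he uses Lemma \ref{limit}.

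If realizations are maintained to the end, then the $\eta_\alpha$ enumerate the Woodin cardinals of $N_\theta$ above $\eta$ and their limits. By Lemma \ref{stack} and Lemma \ref{comb}(2), the game stops exactly at their supremum. So $N_\theta=(N_\theta|\eta_\theta)^\sharp$, and II wins.
\end{proof}

\begin{lem}\label{cofinal}
In Lemma \ref{window}(2), $\xi=\lh(\T)$.
\end{lem}
\begin{proof}
Suppose $\xi<\lh(\T)$. Let $c=M(\T\rest\xi)=N'|\delta'$, and let $R=Q(M^\T_\xi,\delta')$. The tree continues in the window after $\xi$. So either $[0,\xi]_\T$ drops, or $\delta'$ is below the image of $\delta$ in $M^\T_\xi$. In both cases $R$ defines a failure of the Woodinness of $\delta'$. By Lemma \ref{window}(3), $R\init\Lp(c)$; this is trivial if $R=c$. By Lemma \ref{full} applied to $(N',\delta')$, we have $R\lhd N'$. But $\delta'$ is Woodin in $N'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
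Theorem \ref{det} gives (1)$\Rightarrow$(3), and (2)$\Rightarrow$(1) is trivial. For (3)$\Rightarrow$(1), we derive a contradiction from \eqref{small}.

Let $S$ be the stack of a complete fast tower over $a$. Let $N$ be the transitive collapse of the $\Sigma_1$ hull of $a\cup\{a\}$ in $S^\sharp$. Then $(N,o(a))$ has a realization, and $N$ is not small. We show that $N$ is $\omega_1$-iterable.

The Woodin cardinals of $N$ and their limits are strong cutpoints. So a normal tree on $N$ splits into consecutive blocks, each in one window of the current model. These may be followed by a linear iteration of the top extender. We maintain a realization at the lower end of the window of each block, extending the earlier realizations.

Within a block, we choose the pullback of the guided branch as long as the copy is short. If the copy becomes maximal, we choose the branch from Lemma \ref{window}(2). It is cofinal by Lemma \ref{cofinal}, and it ends the block. The tree can leave a window only from a nondropping model, and Lemma \ref{window}(1) or (2) then provides the next realization. At a limit of blocks there is a unique cofinal branch, and its model is realized by Lemma \ref{limit}. Realized models are true sharps, so linear iterations of their top extenders are wellfounded.

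This defines an $\omega_1$-iteration strategy for $N$, contradicting \eqref{small}. So (3) implies (1). Finally, $\prec$ is also a notation system with parameter $x$ for every $x\geq_Te$, and (3) does not mention the parameter. Hence (3) implies (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{analytic}]
One direction is Theorem \ref{det}. For the other, given $\prec$, relabel each $\nu$ as $1+\nu$ and add $0$ as a new largest element of the field. Call the result $\prec^+$. The elements of $I_\infty$ for $\prec^+$ are limits of elements of $I_\infty$ for $\prec$. So inside $G_{\prec^+}$ the players can play $G_\prec$, then a code for its run, and then finitely many reals. This reduces any projective payoff for $G_\prec$ to a $\mathbf\Pi^1_1$ payoff for $G_{\prec^+}$. Now apply Theorem \ref{main}.
\end{proof}

\end{document}
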